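\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the Baum--Katz theorem\\ for dependent random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Th\`anh proved the Hsu--Robbins--Erd\H{o}s--Spitzer--Baum--Katz theorem for maxima of
double sums under a dependence condition that contains no maximal inequality. We give a
short, self-contained proof of his theorem in its full generality. We bound the number of
exceedances of one fixed level by the Rademacher--Menshov argument on a coarse grid, and
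then integrate over the level. One computation covers all exponents. It also gives
Th\`anh's versions of the Feller weak law and of the Pyke--Root theorem, the latter under
uniform integrability alone, which answers a question of his.
\end{abstract}

\section{Introduction and Main Results}

For many dependent families of random variables, the moments of a sum can be bounded as
in the independent case, while the moments of the largest partial sum cannot. Pairwise
independence is the standard example (see Cs\"org\H{o}, Tandori and Totik \cite{CTT}).
The argument of Rademacher \cite{Rad} and Menshov \cite{Men}, carried out for random
fields by M\'oricz \cite{Mor}, bounds the maximum at the price of a power of the
logarithm of the number of summands. For limit theorems under optimal moment conditions,
this price can be too high.

The theorem of Hsu and Robbins \cite{HR}, Erd\H{o}s \cite{Erd}, Spitzer \cite{Spi} and
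Baum and Katz \cite{BK} is of this kind. For $1/2<\alpha\le1$ and $\alpha p\ge1$, it says
that independent copies $X_1,X_2,\dots$ of $X$ satisfy
\[
\sum_{n\ge1}n^{\alpha p-2}\,
\PP\Big(\max_{k\le n}|X_1+\dots+X_k|>\varepsilon n^\alpha\Big)<\infty
\quad\text{for every }\varepsilon>0
\]
exactly when $\E|X|^p<\infty$ and $\E X=0$. Gut \cite{Gut} extended it to independent
random fields, where in dimension two the moment condition becomes
$\E(|X|^p\log|X|)<\infty$. Under dependence, the delicate case is $\alpha p=1$, which
contains the Marcinkiewicz--Zygmund strong law. For instance, the Baum--Katz theorem of
Peligrad and Gut \cite{PG} for $\rho^*$-mixing fields requires $\alpha p>1$, and the
strong law of Hong and Hwang \cite{HH} for pairwise independent double arrays requires
$\E(|X|^p\log^3|X|)<\infty$.

Rio \cite{Rio} reached the optimal condition for pairwise independent sequences. His tool
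is a telescoping identity in which the truncation level and the block length change
together. The same identity underlies the later work of Th\`anh \cite{T20,T23},
Lita da Silva \cite{Lita} and, very recently, Neri \cite{Neri}. In \cite{T24}, Th\`anh
applied it in both coordinates of a double array and obtained Theorem~\ref{thm:BK} below.
Our purpose is to give a simpler proof of that theorem.

As in \cite{T24}, $\log x$ stands for $\ln(x\vee2)$, so that
$\log(xy)\le C\log x\log y$ for $x,y\ge0$. The letter $C$ denotes finite constants which
may depend on the exponents, on $\varepsilon$ and on the law of the array, but never on
$m,n,s,t$. We write $f\asymp g$ if $f\le Cg$ and $g\le Cf$. For an array
$\{X_{i,j},\,i,j\ge1\}$, put
\[
R_{u,v}=\{1,\dots,u\}\times\{1,\dots,v\},\qquad
S_{u,v}=\sum_{(i,j)\in R_{u,v}}X_{i,j},\qquad
M_{m,n}=\max_{u\le m,\,v\le n}|S_{u,v}-\E S_{u,v}|,
\]
the last when the variables are integrable. The array is \emph{stochastically dominated}
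by $X$ if $\PP(|X_{i,j}|>t)\le\PP(|X|>t)$ for all $i,j,t$. The dependence assumption is
that of \cite{T24}.

\medskip
\noindent\textbf{Condition $(H_{2q})$}, where $q\ge1$. There is a constant $C$ such that,
for every finite set $A$ of indices and all nondecreasing functions $f_a$, the variables
$Y_a=f_a(X_a)$, $a\in A$, satisfy
\[
\E\Big|\sum_{a\in A}(Y_a-\E Y_a)\Big|^{2q}
\le C\Big(|A|\max_{a\in A}\E|Y_a|^{2q}+|A|^q\max_{a\in A}(\E Y_a^2)^q\Big)
\]
whenever the right-hand side is finite.

\medskip
Restricting to strictly increasing functions gives the same condition: add
$\eta\arctan$ to $f_a$ and let $\eta\downarrow0$. The condition is inherited by
$\{X_{i,j}-\mu\}$ for constant $\mu$. It is also inherited by $\{X_{i,j}^+\}$ and
$\{X_{i,j}^-\}$, because $f(x^+)$ and $-f(x^-)$ are nondecreasing when $f$ is. Pairwise
independent arrays satisfy $(H_2)$; mixing and negatively dependent examples are listed
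in \cite{T24}.

\begin{theorem}[Th\`anh {\cite[Theorem 1.3]{T24}}]\label{thm:BK}
Fix $p\ge1$ and $1/2<\alpha\le1$ with $\alpha p\ge1$. Take $q=1$ when $p<2$, and any
$q>(\alpha p-1)/(2\alpha-1)$ when $p\ge2$. Suppose that $\{X_{i,j}\}$ satisfies
$(H_{2q})$.
\begin{enumerate}
\item[\rm(i)] If the array is stochastically dominated by $X$ and
\begin{equation}\label{eq:moment}
\E(|X|^p\log|X|)<\infty,
\end{equation}
then, for every $\varepsilon>0$,
\begin{equation}\label{eq:series}
\sum_{m,n\ge1}(mn)^{\alpha p-2}\,\PP\big(M_{m,n}>\varepsilon(mn)^\alpha\big)<\infty.
\end{equation}
\item[\rm(ii)] If each $X_{i,j}$ has the law of $X$, and $\mu\in\mathbb R$ is such that,
for every $\varepsilon>0$,
\begin{equation}\label{eq:seriesmu}
\sum_{m,n\ge1}(mn)^{\alpha p-2}\,
\PP\Big(\max_{u\le m,\,v\le n}|S_{u,v}-uv\mu|>\varepsilon(mn)^\alpha\Big)<\infty,
\end{equation}
then \eqref{eq:moment} holds and $\E X=\mu$.
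\end{enumerate}
\end{theorem}

Our proof rests on one observation. When the summands are the indicators
$\ind(X_{i,j}>t)$, the Rademacher--Menshov logarithm of the \emph{number of summands} can
be replaced by the logarithm of the \emph{expected number of exceedances}. At the level
$t=s(mn)^\alpha$, $0<s\le1$, the loss is then a power of $\log(1/s)$, uniformly in $m$
and $n$, and it is harmless when we integrate over $s$.

The other two limit theorems of \cite{T24} follow from the same estimate in a few lines.

\begin{theorem}[Th\`anh {\cite[Theorem 1.5]{T24}}]\label{thm:Feller}
Fix $1\le p<2$, and suppose that $\{X_{i,j}\}$ satisfies $(H_2)$ and is stochastically
dominated by $X$. If $n\PP(|X|>n^{1/p})\to0$, then, as $m\vee n\to\infty$,
\begin{equation}\label{eq:Feller}
(mn)^{-1/p}\max_{u\le m,\,v\le n}\Big|S_{u,v}-\sum_{(i,j)\in R_{u,v}}
\E\big(X_{i,j}\ind(|X_{i,j}|\le(mn)^{1/p})\big)\Big|\to0\quad\text{in probability}.
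\end{equation}
The converse holds when $X$ is symmetric and each $X_{i,j}$ has the law of $X$.
\end{theorem}

\begin{theorem}\label{thm:PR}
Fix $1\le p<2$, and suppose that $\{X_{i,j}\}$ satisfies $(H_2)$. If $\{|X_{i,j}|^p\}$ is
uniformly integrable, then $(mn)^{-1/p}M_{m,n}\to0$ in $L^p$ as $m\vee n\to\infty$.
Conversely, if each $X_{i,j}$ has the law of $X$ and
$(mn)^{-1/p}\max_{u\le m,v\le n}|S_{u,v}-uv\mu|\to0$ in $L^p$, then $\E|X|^p<\infty$ and
$\E X=\mu$.
\end{theorem}

This version of the Pyke--Root theorem \cite{PR} is proved in \cite[Theorem 1.6]{T24}
under the stronger hypothesis of stochastic domination by some $X\in L^p$. Whether
uniform integrability suffices is Open Problem~5.4 there.

\begin{remark}
The ingredients of the proof are not new. The principle that higher levels need only
coarser blocks is Rio's \cite{Rio}, and is akin to the adaptive truncation used for
bracketing by Ossiander \cite{Oss}. Moments of exceedance counts also appear in Neri's
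treatment of Rio's identity \cite[Lemma 3.3]{Neri}. Filling the gaps of a grid by
positivity is the device of Etemadi \cite{Ete}. Proving an inequality for indicators
first is the restricted-type method of Stein and Weiss \cite{SW}. Our contribution is to
combine these ideas so that the levels are separated \emph{before} any decomposition into
blocks, which makes Rio's identity unnecessary. The converse statements follow the
outline of \cite{T24}, with the auxiliary facts proved directly.
\end{remark}

Section~\ref{sec:max} contains the maximal inequalities and Section~\ref{sec:BK} the
proof of Theorem~\ref{thm:BK}. Theorems~\ref{thm:Feller} and~\ref{thm:PR} are proved in
Section~\ref{sec:weak}, and Section~\ref{sec:remarks} has two remarks. Two standard
lemmas are proved in the Appendix, so that no proof relies on a cited result.

\section{Maximal inequalities for exceedance counts and truncated sums}\label{sec:max}

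In this section $\{X_{i,j}\}$ is a nonnegative array satisfying $(H_{2q})$ for some
$q\ge1$. Fix $m,n\ge1$ and write $N=mn$. For $t\ge0$ and $A\subset R_{m,n}$, set
\begin{gather*}
G(t)=\sup_{i,j\ge1}\PP(X_{i,j}>t),\qquad
Z_t(A)=\sum_{(i,j)\in A}\big(\ind(X_{i,j}>t)-\PP(X_{i,j}>t)\big),\\
D(t)=\max_{u\le m,\,v\le n}|Z_t(R_{u,v})|.
\end{gather*}
We use two properties of the additive set function $Z_t$:
\begin{align}
\E|Z_t(A)|^{2q}&\le C\big(|A|G(t)+(|A|G(t))^q\big),\label{eq:cell}\\
Z_t(A)&\ge-|A|G(t).\label{eq:lower}
\end{align}
The first is $(H_{2q})$ for indicators. The second holds because indicators are
nonnegative.

\begin{theorem}\label{thm:count}
For every $t\ge0$, with $\lambda=NG(t)$,
\[
\E D(t)^{2q}\le C(\lambda+\lambda^q)(\log\lambda)^{4q}.
\]
\end{theorem}

\begin{theorem}\label{thm:trunc}
Let $\alpha>0$ and $0<\beta<2q-(q-1)/\alpha$, and suppose that $t^{1/\alpha}G(t)$ is
bounded. Put $b=N^\alpha$, and let $\widetilde M_{m,n}$ be the maximum $M_{m,n}$ formed
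from the truncated array $\{X_{i,j}\wedge b\}$. Then
\[
\E\big(\widetilde M_{m,n}/b\big)^{2q}\le Ch_N,\qquad\text{where}\quad
h_N=N\int_0^1\beta s^{\beta-1}G(sb)\dd s.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $L$ be the least nonnegative integer with $2^L\ge\lambda$, so that
$L+1\le C\log\lambda$. For $0\le k,\ell\le L$, cut $(0,m]\times(0,n]$ into
$2^k\times2^\ell$ congruent rectangles, open on the left and at the bottom, and let
$\mathcal P_{k,\ell}$ be the resulting partition of $R_{m,n}$. Put
\[
W=\sum_{k,\ell=0}^L\ \max_{A\in\mathcal P_{k,\ell}}|Z_t(A)|.
\]
Over the cells of one partition, the numbers $|A|G(t)$ add up to $\lambda$. Hence
\eqref{eq:cell} gives
\[
\E\max_{A\in\mathcal P_{k,\ell}}|Z_t(A)|^{2q}
\le\sum_{A\in\mathcal P_{k,\ell}}\E|Z_t(A)|^{2q}\le C(\lambda+\lambda^q),
\]
and so $\|W\|_{2q}\le C(L+1)^2(\lambda+\lambda^q)^{1/(2q)}$. Since
$\lambda2^{-L}\le\lambda\wedge1\le\lambda^{1/(2q)}$, it remains to show that
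\begin{equation}\label{eq:sandwich}
D(t)\le W+4\lambda2^{-L}.
\end{equation}

Consider the grids $U=\{\lfloor am2^{-L}\rfloor:a=0,\dots,2^L\}$ and
$V=\{\lfloor an2^{-L}\rfloor:a=0,\dots,2^L\}$. By the binary expansion of $a$, the
interval $(0,a2^{-L}]$ is a disjoint union of dyadic intervals of distinct lengths
$2^{-k}$, $0\le k\le L$. Thus, for $(u,v)\in U\times V$, the rectangle $R_{u,v}$ is a
disjoint union of cells, at most one from each $\mathcal P_{k,\ell}$, and therefore
$|Z_t(R_{u,v})|\le W$.

For an arbitrary integer $1\le u\le m$, let $u^-\le u\le u^+$ be the nearest points of
$U$. If $m\le2^L$, then $U=\{0,\dots,m\}$ and $u^-=u^+$. Otherwise
$u^+-u^-\le m2^{-L}+1$. In both cases $u^+-u^-\le2m2^{-L}$. Define $v^\pm$ in the same
way. Then $R=R_{u,v}$ lies between the rectangles $R^\pm=R_{u^\pm,v^\pm}$, and
$|R^+\setminus R^-|\le4N2^{-L}$. Applying \eqref{eq:lower} to $R\setminus R^-$ and to
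$R^+\setminus R$, we get
\[
Z_t(R^-)-4\lambda2^{-L}\le Z_t(R)\le Z_t(R^+)+4\lambda2^{-L}.
\]
As $|Z_t(R^\pm)|\le W$, this proves \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Since $x\wedge b=b\int_0^1\ind(x>sb)\dd s$ for $x\ge0$, we have
$\widetilde M_{m,n}/b\le\int_0^1D(sb)\dd s$. For $0<s\le1$, the number $\lambda=NG(sb)$
satisfies
\begin{equation}\label{eq:two}
\lambda\le h_Ns^{-\beta}\qquad\text{and}\qquad\lambda\le Cs^{-1/\alpha}.
\end{equation}
The first bound follows by restricting the integral in $h_N$ to $(0,s)$, as $G$ is
nonincreasing. The second is the hypothesis on $G$. In Theorem~\ref{thm:count}, use the
first bound on the factor $\lambda$, and the second on the remaining factor
$(1+\lambda^{q-1})(\log\lambda)^{4q}$. Minkowski's integral inequality gives
\[
\big\|\widetilde M_{m,n}/b\big\|_{2q}\le\int_0^1\|D(sb)\|_{2q}\dd s
\le Ch_N^{1/(2q)}\int_0^1s^{-\frac{\beta+(q-1)/\alpha}{2q}}\log^2(1/s)\dd s.
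\]
The last integral is finite because $\beta+(q-1)/\alpha<2q$.
\end{proof}

\section{The proof of the Baum--Katz theorem}\label{sec:BK}

\begin{proof}[Proof of Theorem \ref{thm:BK}]
Throughout, $N=mn$ and $b=N^\alpha$.

(i) By treating positive and negative parts separately, we may take $X_{i,j}\ge0$. In
both ranges of $p$, the choice of $q$ gives $q(2\alpha-1)>\alpha p-1$, that is,
$p<2q-(q-1)/\alpha$. Fix $\beta$ strictly between these last two numbers. Since
$1\le1/\alpha\le p$, we have $t^{1/\alpha}G(t)\le\E|X|^{1/\alpha}<\infty$, so
Theorem~\ref{thm:trunc} applies. Truncation at $b$ changes each mean $\E S_{u,v}$,
$u\le m$, $v\le n$, by at most
\[
N\,\E(|X|-b)^+\le b\,\E\big(|X|^{1/\alpha}\ind(|X|>b)\big)=o(b)\qquad(N\to\infty).
\]
Outside an event of probability at most $NG(b)\le h_N$, it changes none of the sums
$S_{u,v}$. By Markov's inequality and Theorem~\ref{thm:trunc}, for all but finitely many
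pairs $(m,n)$,
\[
\PP(M_{m,n}>\varepsilon b)\le h_N+\PP\big(\widetilde M_{m,n}>\varepsilon b/2\big)\le Ch_N.
\]
Finally, Lemma~\ref{lem:series} with $Y=|X|/s$ yields
\begin{align*}
\sum_{m,n}N^{\alpha p-2}h_N
&\le\int_0^1\beta s^{\beta-1}\sum_{m,n}N^{\alpha p-1}\PP\big(|X|/s>N^\alpha\big)\dd s\\
&\le C\,\E(|X|^p\log|X|)\int_0^1s^{\beta-p-1}\log(1/s)\dd s,
\end{align*}
which is finite because $\beta>p$. This proves \eqref{eq:series}.

(ii) A shift does not affect \eqref{eq:moment}, so we may take $\mu=0$. Put
$\lambda_k=k\PP(|X|>k^\alpha)$. Each $X_{i,j}$ is a signed sum of at most four of the
$S_{u,v}$ with $u\le i$, $v\le j$. Hence Lemma~\ref{lem:exceed} and \eqref{eq:seriesmu}
with $\varepsilon=1/4$ give
\begin{equation}\label{eq:min}
\sum_{m,n}N^{\alpha p-2}(1\wedge\lambda_N)<\infty.
\end{equation}
As $\alpha p\ge1$, the terms with $m=1$ show that
$\sum_k(1\wedge\lambda_k)/k<\infty$. Since $\lambda_k\ge\lambda_N/2$ for $N/2<k\le N$,
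\[
1\wedge\lambda_N\le4\sum_{N/2<k\le N}\frac{1\wedge\lambda_k}{k}\to0\qquad(N\to\infty).
\]
So \eqref{eq:min} remains true with $\lambda_N$ in place of $1\wedge\lambda_N$, and
Lemma~\ref{lem:series} gives \eqref{eq:moment}.

Part (i) now gives \eqref{eq:series}. Suppose that $\E X\ne0$ and take
$\varepsilon=|\E X|/3$. Then
\[
|S_{m,n}|+|S_{m,n}-\E S_{m,n}|\ge N|\E X|\ge3\varepsilon b,
\]
so for each $(m,n)$ the probabilities in \eqref{eq:series} and \eqref{eq:seriesmu} add up
to at least $1$. This is impossible, because $\sum_{m,n}N^{\alpha p-2}=\infty$.
\end{proof}

\section{The proofs of the weak law and of mean convergence}\label{sec:weak}

Here $q=1$, $\alpha=1/p$, $N=mn$ and $b=N^{1/p}$. For the direct statements we may again
take $X_{i,j}\ge0$. The hypothesis of either statement implies that $t^pG(t)\to0$ as
$t\to\infty$; in particular, $t^pG(t)$ is bounded. Fix $\beta\in(p,2)$. By
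Theorem~\ref{thm:trunc} and dominated convergence,
\begin{equation}\label{eq:L2}
\E\big(\widetilde M_{m,n}/b\big)^2\le C\int_0^1s^{\beta-p-1}(sb)^pG(sb)\dd s\to0
\qquad(N\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Feller}]
We have $0\le\E(X_{i,j}\wedge b)-\E(X_{i,j}\ind(X_{i,j}\le b))\le bG(b)$. Hence, outside
an event of probability at most $NG(b)$, the expression in \eqref{eq:Feller} is at most
$\widetilde M_{m,n}/b+NG(b)$. Since $NG(b)\to0$, \eqref{eq:Feller} follows from
\eqref{eq:L2}.

For the converse, symmetry makes the centering terms vanish. So \eqref{eq:Feller} implies
$\PP(\max_{j\le n}|X_{1,j}|>n^{1/p})\to0$, and Lemma~\ref{lem:exceed} gives
$n\PP(|X|>n^{1/p})\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PR}]
By uniform integrability, $\delta=\sup_{i,j}\E(X_{i,j}^p\ind(X_{i,j}>b))\to0$ as
$N\to\infty$. Put $Y_{i,j}=(X_{i,j}-b)^+$, and let $T=\sum Y_{i,j}$ and
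$Q=\sum Y_{i,j}^{p/2}$, both sums being over $R_{m,n}$. Then
$M_{m,n}\le\widetilde M_{m,n}+T+\E T$. By \eqref{eq:L2}, it is enough to show that
$\E T^p=o(N)$.

Now $\E Q\le Nb^{-p/2}\delta=N^{1/2}\delta$. Also, $Y_{i,j}^{p/2}$ is a nondecreasing
function of $X_{i,j}$, so $(H_2)$ gives $\operatorname{Var}Q\le CN\delta$. Since
$p/2\le1$, we have $T^{p/2}\le Q$. Therefore
\[
\E T^p\le\E Q^2\le CN\delta+N\delta^2=o(N).
\]

In the converse, the maximum is at least $|X_{1,1}-\mu|$, so $X\in L^p$ and the direct
statement applies. Comparing the two limits at $(u,v)=(m,n)$ gives
$N^{1-1/p}|\E X-\mu|\to0$, and hence $\E X=\mu$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}[Comparison with the original proof]
In \cite{T24}, Rio's identity is applied twice and produces four families of sums that
mix truncation levels. They are estimated with the help of a four-index array of weights,
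and the accumulated centering terms are handled by a Toeplitz lemma for double sums. The
series is then summed along dyadic indices, separately for $p<2$ and $p\ge2$. None of
these steps is needed here. The geometry of the index set is dealt with in
\eqref{eq:sandwich}, at a single level, and the hypothesis on $q$ is exactly the
condition for an exponent $\beta$ to exist. The converse uses $(H_{2q})$ directly, so the
implication from $(H_{2q})$ to $(H_2)$ is not needed either.
\end{remark}

\begin{remark}[Other dimensions]
For arrays with $d\ge1$ indices, the sum $W$ has $(L+1)^d$ terms, the constant $4$ in
\eqref{eq:sandwich} becomes $2d$, and each variable is a signed sum of at most $2^d$
partial sums. The statement of Theorem~\ref{thm:trunc} is unchanged, since the power of
$\log(1/s)$ in its proof is irrelevant. In Lemma~\ref{lem:series}, $\log Y$ becomes
$\log^{d-1}Y$. The same proof thus gives Theorem~\ref{thm:BK} in dimension $d$, with
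$\E(|X|^p\log^{d-1}|X|)<\infty$ in place of \eqref{eq:moment}. For $d=1$, this includes
Rio's theorem for pairwise independent, identically distributed sequences.
\end{remark}

\appendix
\section{Two elementary lemmas}

The first lemma is a form of the second moment method. The second is well known; see
Gut \cite{Gut}.

\begin{lemma}\label{lem:exceed}
If $\{X_{i,j}\}$ satisfies $(H_{2q})$ and each $X_{i,j}$ has the law of $X$, then for all
$m,n\ge1$ and $t\ge0$,
\[
1\wedge\big(mn\,\PP(|X|>t)\big)\le C\,\PP\Big(\max_{i\le m,\,j\le n}|X_{i,j}|>t\Big).
\]
\end{lemma}

\begin{proof}
It suffices to treat positive and negative parts separately, so let $X_{i,j}\ge0$. Let
$K$ be the number of $(i,j)\in R_{m,n}$ with $X_{i,j}>t$. We may assume that
$\lambda=\E K=mn\PP(X>t)$ is positive. By \eqref{eq:cell},
$\E K^{2q}\le C(\lambda+\lambda^q+\lambda^{2q})\le C(\lambda\vee\lambda^{2q})$. By
H\"older's inequality, $\lambda^{2q}\le\E(K^{2q})\,\PP(K>0)^{2q-1}$. Hence
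$(1\wedge\lambda)^{2q-1}\le C\,\PP(K>0)^{2q-1}$.
\end{proof}

\begin{lemma}\label{lem:series}
Let $\alpha,p>0$. For every random variable $Y\ge0$,
\[
\sum_{m,n\ge1}(mn)^{\alpha p-1}\PP\big(Y>(mn)^\alpha\big)
\asymp\E\big(Y^p(\log Y)\ind(Y>1)\big),
\]
with constants depending only on $\alpha$ and $p$.
\end{lemma}

\begin{proof}
For $z>1$ we have $\sum_{n<z}n^{\alpha p-1}\asymp z^{\alpha p}$. Hence, for $y>1$,
\[
\sum_{mn<y}(mn)^{\alpha p-1}\asymp\sum_{m<y}m^{\alpha p-1}(y/m)^{\alpha p}
=y^{\alpha p}\sum_{m<y}\frac1m\asymp y^{\alpha p}\log y.
\]
For $y\le1$ the sum is empty. Put $y=Y^{1/\alpha}$ and take expectations.
\end{proof}

\end{document}
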